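# A short proof of stability and exponential convergence of perfectly matched layers on manifolds with quasicylindrical ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short variational proof of Kalvin's theorem on perfectly matched layers for the Neumann Laplacian on a manifold with an axial analytic quasicylindrical end. One inequality between complex numbers yields the Fredholm property, uniform stability and exponential decay. The proof doubles the exponent in the error estimate. We also correct one clause of the original theorem. The truncated solution need not be $H^2$ up to the edge where the artificial boundary meets the wall. It is $H^\sigma$ there for every $\sigma<2$, and it is $H^2$ when the two boundaries meet orthogonally.

## 1. Introduction

### Previous results

Kalvin [10] studies perfectly matched layers (PMLs) in waveguides whose metric is analytic in the axial variable and tends to a product metric arbitrarily slowly. His Theorems 1–3 state:

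- a limiting absorption principle, with decay $e^{-\beta x}$ in the infinite layer;
- unique solvability and uniform $H^2$ stability of the problem truncated at $x=R$;
- an error bound $O(e^{-\beta R})$ in the physical region.

His proof constructs an analytic family of sectorial operators and verifies the Shapiro–Lopatinskii condition. It then locates the essential spectra of conjugated operators, and builds an approximate inverse by compound expansions from two inhomogeneous boundary value problems. The Dirichlet case is in [9]. I know of no other proof at this level of generality.

More is known when the waveguide is exactly cylindrical outside a compact set. Bécache, Bonnet-Ben Dhia and Legendre [2] prove exponential convergence in a duct. Hohage and Nannen [7] give a variational analysis in which the propagating modes are rotated by phases and truncation is treated as a Galerkin approximation. Their framework requires exact separation of variables in the end. Halla [6] develops the Galerkin viewpoint for radial layers.

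### What is new

1. **A shorter proof.** We give each transverse mode an explicit phase. Inequality (7) shows that this one choice gives coercivity at infinity for all truncation lengths and for the whole range of exponential weights. The long-range perturbation is absorbed by smallness, and the varying Neumann condition is built into the form. Stability, decay and convergence then follow from compactness and symmetry, without the machinery listed above (§§3–5).
2. **A better rate.** The error is $O(e^{-2\beta R})$, for the same range of $\beta$ and the same norms.
3. **The correct regularity at the edge.** The assertion in [10, Theorems 2 and 3] that the truncated solution is $H^2$ up to the edge is false in general (§7). We prove the estimate with every Sobolev exponent below $2$, and with exponent $2$ under an orthogonality condition (§6). All other assertions of [10, Theorems 1–3] are proved under the original hypotheses.

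The ideas of rotating modes and of viewing truncation as a Galerkin method come from [7]. Exponential conjugation is the method of Combes and Thomas. Section 4 is the Aguilar–Balslev–Combes argument [1] with Gaussian analytic vectors, as in [8, 10]; we give it in full. The doubled exponent reflects the familiar round trip through the layer; see [4] for exterior domains.

## 2. Setting and results

### The geometry

Let $\Omega$ be a compact manifold of dimension $n\ge1$ with smooth boundary. Let $M$ be a connected manifold with smooth boundary and with end $\Pi=(0,\infty)\times\Omega$, whose points we write as $(x,y)$. The sets $M_R=M\setminus((R,\infty)\times\Omega)$ are compact. Put $M_\infty=M$.

On $\Pi$, write the metric as $g=g_0\,dx^2+2g_1\,dx+g_2$, where $g_k(x)$ is a smooth $k$-tensor on $\Omega$. As in [10], assume that:

- the $g_k$ extend holomorphically to a sector $S=\{|\arg z|<\alpha\}$, with $\alpha<\pi/4$;
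- $(g_0,g_1,g_2)(z)\to(1,0,h)$ in $C^1(\Omega)$, uniformly as $z\to\infty$ in $S$, where $h$ is a metric on $\Omega$.

Let $\Delta\ge0$ be the Neumann Laplacian of $(M,g)$. Let $\nu_j$ be the Neumann eigenvalues of $(\Omega,h)$, with real orthonormal eigenfunctions $e_j$.

Sobolev norms and the measure $dm$ refer to a fixed metric equal to $dx^2+h$ for $x\ge1$. We write $\|\cdot\|_1$ for the norm of $H^1(M)$, and $\mathbf n$ for the outward unit conormal of $\partial M$.

### The layer

Fix $s\in C^\infty(\mathbb R)$ with $s=0$ for $x\le1$, $0\le s'\le1$, and $s'=1$ for large $x$. Regard $s$ as a function on $M$ vanishing off $\Pi$. For $\lambda$ in the disc $D=\{|\lambda|<\sin\alpha\}$, put
$$\gamma=1+\lambda,\qquad z(x)=x+\lambda s(x-r),\qquad g_\lambda=z'^2g_0(z)\,dx^2+2z'g_1(z)\,dx+g_2(z)\quad\text{on }\Pi,$$
and $g_\lambda=g$ elsewhere. Thus $g_\lambda=g$ on $M_{r+1}$. Let $J\,dm$ be the complex volume element of $g_\lambda$, and put $G=Jg_\lambda^{-1}$.

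We have $|z(x)-x|\le|\lambda|x$, so $z(x)$ tends to infinity in $S$. Hence, uniformly in $\lambda$ and $r$,
$$J=z'+o(1),\qquad G=z'^{-1}\partial_x\otimes\partial_x+z'h^{-1}+o(1)\qquad(x\to\infty).$$
Also $|z'-1|\le\sin\alpha$. As in [10], we fix $r$ sufficiently large, depending only on $g$ and $\alpha$. Then $J$ and $G$ are uniformly bounded, holomorphic in $\lambda\in D$, and satisfy
$$\operatorname{Re}J\ge c>0,\qquad \operatorname{Re}G(\xi,\bar\xi)\ge c|\xi|^2. \tag{1}$$
For fixed $\lambda$, put $G_\infty=\gamma^{-1}\partial_x\otimes\partial_x+\gamma h^{-1}$. The hypotheses, with Cauchy's estimate for the $x$-derivative, give
$$\|G-G_\infty\|_{C^1(\{x\ge T\})}+\|J-\gamma\|_{L^\infty(\{x\ge T\})}\to0\qquad(T\to\infty). \tag{2}$$

Let $\Delta_\lambda=-J^{-1}\operatorname{div}(G\,d\,\cdot)$ be the Laplacian of $g_\lambda$. The PML problem is
$$(\Delta_\lambda-\mu_0)v=F\ \text{ in }M_R,\qquad G(dv,\mathbf n)=0\ \text{ on }\partial M\cap M_R,\qquad v=0\ \text{ on }\{R\}\times\Omega. \tag{$P_R$}$$
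The last condition is omitted when $R=\infty$. We use the symmetric **bilinear** forms
$$\langle u,v\rangle_\lambda=\int_M uv\,J\,dm,\qquad a(u,v)=\int_M G(du,dv)\,dm-\mu\langle u,v\rangle_\lambda .$$
Here $\mu=\mu_0$, except in §§3–4, where $\mu$ varies. Let $V_R=\{u\in H^1(M):u=0\text{ off }M_R\}$. A *weak solution* of $(P_R)$ is a $v\in V_R$ such that $a(v,\phi)=\langle F,\phi\rangle_\lambda$ for all $\phi\in V_R$. By Green's formula, a function in $H^2(M_R)$ solves $(P_R)$ if and only if it is a weak solution.

### The sources

Call $f\in L^2(M)$ *admissible* if, for $x>r$, it agrees with a holomorphic function $S\to L^2(\Omega)$ of norm $O(1/|z|)$. Put $f_\lambda(x,y)=f(z(x),y)$ for $x>r$, and $f_\lambda=f$ on $M_r$. The map $D\ni\lambda\mapsto f_\lambda\in L^2(M)$ is holomorphic, by dominated convergence.

Every $f\in L^2(M)$ supported in $M_r$ is admissible. So is every $f$ in Kalvin's class $\mathcal A$. This class consists of the $f\in L^2(M)$ given on $\Pi$ by an entire $C^\infty(\Omega)$-valued function whose $L^2(\Omega)$ norm decays faster than any power in each sector $|\operatorname{Im}z|\le(1-\varepsilon)\operatorname{Re}z$.

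### Results

**Theorem 1.** *Let $\lambda\in D\setminus\mathbb R$. Suppose that $\mu_0\in\mathbb R\setminus\{\nu_j\}$ is not an eigenvalue of $\Delta$, and that*
$$0\le\beta<\min_j\big|\operatorname{Im}\big(\gamma\sqrt{\mu_0-\nu_j}\big)\big|.$$
*There are constants $R_0$ and $C$, independent of $R$ and of the data, with the following properties.*

**(a) Stability and decay.** *For $R_0\le R\le\infty$ and $F\in L^2(M_R)$, problem $(P_R)$ has a unique weak solution $v_R$, and*
$$\|e^{\beta s}v_R\|_{H^1(M_R)}+\|e^{\beta s}v_R\|_{H^2(M_{R-1})}\le C\|e^{\beta s}F\|_{L^2(M_R)}. \tag{3}$$

**(b) Limiting absorption.** *For admissible $f$, the limits $u_\pm=\lim_{\varepsilon\downarrow0}(\Delta-\mu_0\pm i\varepsilon)^{-1}f$ exist in $L^2_{\rm loc}(M)$. Put $u=u_-$ if $\operatorname{Im}\lambda>0$, and $u=u_+$ if $\operatorname{Im}\lambda<0$. If $F=f_\lambda$, then $v_\infty=u$ on $M_r$.*

**(c) Convergence.** *For $F=f_\lambda$ and $R\ge R_0$,*
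$$\|u-v_R\|_{H^2(M_r)}\le Ce^{-2\beta R}\|e^{\beta s}f_\lambda\|_{L^2(M)}. \tag{4}$$

**(d) Stability up to the edge.** *Let $\sigma<2$, and allow $R_0$ and $C$ to depend on $\sigma$. For $R_0\le R<\infty$,*
$$\|v_R\|_{H^\sigma((R-2,R)\times\Omega)}\le C\|F\|_{L^2(M_R)}. \tag{5}$$
*This also holds for $\sigma=2$, so that $\|v_R\|_{H^2(M_R)}\le C\|F\|_{L^2(M_R)}$, if the cross-sections meet the wall orthogonally:*
$$g^{-1}(dx,\mathbf n)=0\quad\text{on }\partial M\text{ for large }x. \tag{6}$$

Condition (6) holds, for example, if $g_1=0$. It cannot simply be dropped.

**Proposition 2.** *There is a flat planar waveguide satisfying the geometric hypotheses above with the following property. For all $\lambda,\mu_0$ as in Theorem 1 and every sufficiently large finite $R$, there is an $f\in\mathcal A$ such that $(P_R)$ with $F=f_\lambda$ has no solution in $H^2(M_R)$.*

### Standard tools

Besides the Lax–Milgram, Rellich and spectral theorems, the proof of (a)–(c) uses three textbook facts.

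**(F1)** Let $A$ be a bounded operator between Hilbert spaces. If $\|u\|\le C(\|Au\|+\|Ku\|)$ with $K$ compact, then $A$ has closed range and finite-dimensional kernel (Peetre's lemma, [11, Ch. 2, Lemma 5.1]).

**(F2)** A holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$, invertible at one point, has a meromorphic inverse [3, Appendix C].

**(F3)** Let $G\in C^1$ satisfy (1). Let $v\in H^1(O)$ weakly solve $-\operatorname{div}(G\,dv)=p$, with conormal derivative $q$, in a bounded relatively open subset $O$ of a manifold with smooth boundary. For $O'\Subset O$,
$$\|v\|_{H^2(O')}\le C\big(\|p\|_{L^2(O)}+\|q\|_{H^{1/2}}+\|v\|_{H^1(O)}\big).$$
The constant depends only on $O$, $O'$, $c$ and $\|G\|_{C^1}$. This is the difference-quotient estimate [12, Theorems 4.16 and 4.18].

## 3. The basic estimate

For $\beta\in\mathbb R$, define a bounded form on $H^1(M)$ by
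$$a_\beta(u,v)=a(e^{-\beta s}u,e^{\beta s}v)=\int_M G(du-\beta u\,ds,\;dv+\beta v\,ds)\,dm-\mu\langle u,v\rangle_\lambda .$$
Let $A_{\beta,R}:V_R\to V_R^*$ be the operator $u\mapsto a_\beta(u,\cdot)$. Since $a$ is symmetric, the transpose of $A_{\beta,R}$ is $A_{-\beta,R}$.

Define $\kappa_j$ by $\kappa_j^2=\gamma^2(\nu_j-\mu)$ and $\operatorname{Re}\kappa_j\ge0$. For $\mu=\mu_0$, the condition on $\beta$ in Theorem 1 reads $0\le\beta<\min_j\operatorname{Re}\kappa_j$.

**Lemma 3.** *Let $\mu\in\mathbb C$ and $0\le\beta<\min_j\operatorname{Re}\kappa_j$. There are $T$ and $C$ such that, for all $R\le\infty$ and $u\in V_R$,*
$$\|u\|_1\le C\big(\|A_{\beta,R}u\|+\|u\|_{L^2(M_{T+1})}\big).$$

*Proof.* For $p,q,\kappa\in\mathbb C$ and $0\le\beta\le\operatorname{Re}\kappa$, we have
$$\boxed{\ \operatorname{Re}\Big(\bar\kappa\big[(p-\beta q)(\bar p+\beta\bar q)+\kappa^2|q|^2\big]\Big)\ \ge\ (\operatorname{Re}\kappa-\beta)\big(|p|^2+|\kappa|^2|q|^2\big).\ } \tag{7}$$
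Indeed, with $\kappa=k+il$, the left side equals
$$k|p|^2+k(|\kappa|^2-\beta^2)|q|^2+2\beta l\operatorname{Im}(p\bar q).$$
Now use $2|lpq|\le|p|^2+l^2|q|^2$ and $k\beta^2\le\beta k^2$.

*Functions supported far out.* Suppose that $u\in V_R$ vanishes on $M_T$, where $T$ is so large that $s'=1$ for $x\ge T$. Expand $u=\sum u_j(x)e_j(y)$, so that
$$\|u\|_1^2=\sum_j\int\big(|u_j'|^2+(1+\nu_j)|u_j|^2\big)\,dx .$$
Take the test function
$$u^\sharp=\gamma\sum_j\frac{\bar\kappa_j}{|\kappa_j|}\,\bar u_j\,e_j .$$
It lies in $V_R$, vanishes on $M_T$, and has norm $|\gamma|\,\|u\|_1$.

If $G,J$ are replaced by $G_\infty,\gamma$, then $a_\beta(u,u^\sharp)$ becomes
$$\sum_j\frac{\bar\kappa_j}{|\kappa_j|}\int\big[(u_j'-\beta u_j)(\bar u_j'+\beta\bar u_j)+\kappa_j^2|u_j|^2\big]\,dx .$$
By (7), the real part of this sum is at least
$$\sum_j\frac{\operatorname{Re}\kappa_j-\beta}{|\kappa_j|}\int\big(|u_j'|^2+|\kappa_j|^2|u_j|^2\big)\,dx\ \ge\ c\|u\|_1^2 .$$
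The last step uses $\kappa_j/\sqrt{\nu_j}\to\gamma$ and $\operatorname{Re}\gamma>0$. By (2), the replacement costs at most $\frac c2\|u\|_1^2$ once $T$ is large. Fix such a $T$. Then
$$\|u\|_1\le C\|A_{\beta,R}u\|\qquad\text{if }u\in V_R\text{ vanishes on }M_T. \tag{8}$$

*General $u\in V_R$.* Put $N=\|A_{\beta,R}u\|+\|u\|_{L^2(M_{T+1})}$. Let $\psi$ be a real cutoff equal to $1$ on $M_T$ and supported in $M_{T+1}$. Then
$$a_\beta(u,\psi^2\bar u)=\int\psi^2G(du,d\bar u)\,dm+O\big(\|u\|_1\|u\|_{L^2(M_{T+1})}\big),$$
so (1) gives $\|\psi u\|_1^2\le CN\|u\|_1$. By (8), $\|(1-\psi)u\|_1\le C(N+\|\psi u\|_1)$. Therefore $\|u\|_1\le CN+C(N\|u\|_1)^{1/2}$, and so $\|u\|_1\le CN$. ∎

## 4. The infinite layer

**Lemma 4.** *The set $\{f_\lambda:f\in\mathcal A\}$ is dense in $L^2(M)$.*

*Proof.* Suppose that $w\in L^2(M)$ and $\int wf_\lambda\,dm=0$ for all $f\in\mathcal A$. Then $w=0$ off $\Pi$. Fix $j$, and define $W\in L^2(0,\infty)$ by integrating $we_j\,dm$ over the cross-sections.

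For $x_0,t>0$, the function equal to $e^{-t(x-z(x_0))^2}e_j(y)$ on $\Pi$ and to zero elsewhere lies in $\mathcal A$. Hence
$$\int_0^\infty W(x)\,\sqrt t\,e^{-t(z(x)-z(x_0))^2}\,dx=0 .$$
We have $z(x)-z(x_0)=(1+\lambda\vartheta)(x-x_0)$ for some $\vartheta\in[0,1]$. Since $\alpha<\pi/4$, the kernel is bounded by $\sqrt t\,e^{-ct(x-x_0)^2}$. By rescaling and dominated convergence, its integral tends to $\sqrt\pi/z'(x_0)\ne0$ as $t\to\infty$. So $W$ vanishes at each of its Lebesgue points. As $j$ is arbitrary, $w=0$. ∎

**Lemma 5.** *Under the hypotheses of Theorem 1, $A_{0,\infty}$ is invertible at $\mu=\mu_0$, and assertion (b) holds.*

*Proof.* Take $\operatorname{Im}\lambda>0$. The other case is the same, with the half-planes exchanged.

Write $A(\mu)=A_{0,\infty}$. Lemma 3 applies with $\beta=0$ to every $\mu$ in
$$\Lambda=\mathbb C\setminus\bigcup_j\big(\nu_j+\gamma^{-2}[0,\infty)\big).$$
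This set is open and connected. It contains $\mu_0$ and the open upper and left half-planes.

For $\mu\in\Lambda$, Rellich's theorem and (F1) show that $A(\mu)$ has closed range and finite-dimensional kernel. It is its own transpose, so it is Fredholm of index zero. For $\mu<0$ and any $\lambda\in D$, it is invertible by (1) and Lax–Milgram. By (F2), the operator
$$\mathcal R_\lambda(\mu):L^2(M)\to H^1(M),\qquad \mathcal R_\lambda(\mu)F=A(\mu)^{-1}\langle F,\cdot\rangle_\lambda,$$
is meromorphic on $\Lambda$.

For admissible $f$ and $\varphi$, consider the identity
$$\langle\mathcal R_\lambda(\mu)f_\lambda,\varphi_\lambda\rangle_\lambda=\langle(\Delta-\mu)^{-1}f,\varphi\rangle_0 . \tag{9}$$
For $\mu<0$ and real $\lambda$, this is the change of variables $x\mapsto z(x)$, which is an isometry from $g_\lambda$ to $g$. It extends to all $\lambda\in D$ by holomorphy. For our fixed $\lambda$, it then extends in $\mu$ to the upper half-plane.

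Since $\mu_0$ is not an eigenvalue of $\Delta$, the spectral theorem gives
$$\varepsilon(\Delta-\mu_0-i\varepsilon)^{-1}f\to0\qquad(\varepsilon\downarrow0).$$
Suppose that $\mathcal R_\lambda$ had a pole at $\mu_0$, with leading coefficient $B\ne0$. Then (9) would give $\langle Bf_\lambda,\varphi_\lambda\rangle_\lambda=0$ for all $f,\varphi\in\mathcal A$, contradicting Lemma 4. So $\mathcal R_\lambda$ is holomorphic at $\mu_0$.

If $A(\mu_0)w=0$, then $w=(\mu_0-\mu)\mathcal R_\lambda(\mu)w$ for $\mu$ near $\mu_0$. Letting $\mu\to\mu_0$ gives $w=0$. Thus $A(\mu_0)$ is invertible.

Finally, take $\varphi$ supported in $M_r$ in (9). This gives
$$(\Delta-\mu_0-i\varepsilon)^{-1}f=\mathcal R_\lambda(\mu_0+i\varepsilon)f_\lambda\quad\text{on }M_r,$$
and the right side tends to $v_\infty$. The same argument applies with any larger $r$, so the limit exists in $L^2_{\rm loc}(M)$. ∎

## 5. Stability and convergence

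From now on $\mu=\mu_0$.

### Proof of (a)

We claim that, for all large $R$ and with $C$ independent of $R$,
$$\|w\|_1\le C\|A_{\beta,R}w\|,\qquad w\in V_R. \tag{10}$$
Otherwise there are $R_k\to\infty$ and $w_k\in V_{R_k}$ with $\|w_k\|_1=1$ and $\|A_{\beta,R_k}w_k\|\to0$. Pass to a subsequence converging weakly to $w\in H^1(M)$. Then $a_\beta(w,\phi)=0$ for every compactly supported $\phi\in H^1(M)$. So $e^{-\beta s}w\in H^1(M)$ lies in the kernel of $A_{0,\infty}$, and $w=0$ by Lemma 5. By Rellich's theorem, $w_k\to0$ in $L^2(M_{T+1})$. This contradicts Lemma 3.

In particular, (10) holds with $\beta=0$. As $A_{0,R}$ is its own transpose, it is bijective. This gives existence and uniqueness of $v_R$.

For finite $R$, multiplication by $e^{\pm\beta s}$ is an automorphism of $V_R$, so $A_{\beta,R}$ is bijective too. By (10) and transposition,
$$\|A_{\beta,R}^{-1}\|=\|A_{-\beta,R}^{-1}\|\le C,\qquad R_0\le R<\infty. \tag{11}$$
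Since $A_{\beta,R}(e^{\beta s}v_R)=\langle e^{\beta s}F,\cdot\rangle_\lambda$, we obtain
$$\|e^{\beta s}v_R\|_1\le C\|e^{\beta s}F\|_{L^2(M_R)} .$$
Any weak limit point of the $v_R$ as $R\to\infty$ solves $(P_\infty)$, and so equals $v_\infty$. Hence this bound also holds for $R=\infty$.

For the $H^2$ term in (3), cover $M_{R-1}$ by $M_2$ and by slabs $[t,t+1]\times\Omega$ with $2\le t\le R-2$ and bounded overlap. Apply (F3) to each piece. By (1) and (2), the constant is independent of $t$. Multiply the slab estimates by $e^{\beta t}$, square and sum. ∎

### Proof of (c)

We may assume that $R_0\ge r+2$ and that $e^{\beta s}f_\lambda\in L^2(M)$. Let $\chi$ be a cutoff equal to $1$ on $M_{R-1}$ and to $0$ off $M_R$, with derivative bounded independently of $R$.

The function $w=\chi v_\infty-v_R$ lies in $V_R$, and $a(w,\phi)=-a((1-\chi)v_\infty,\phi)$ for all $\phi\in V_R$. Equivalently,
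$$a_{-\beta}(e^{-\beta s}w,\phi)=-a_{-\beta}\big(e^{-\beta s}(1-\chi)v_\infty,\phi\big),\qquad\phi\in V_R .$$
On the support of $1-\chi$ we have $s\ge R-C$. So (11) and (3) give
$$\|e^{-\beta s}w\|_1\le C\|e^{-\beta s}(1-\chi)v_\infty\|_1\le Ce^{-2\beta R}\|e^{\beta s}v_\infty\|_1\le Ce^{-2\beta R}\|e^{\beta s}f_\lambda\|_{L^2}.$$
On $M_{r+1}$, the function $w=v_\infty-v_R$ solves the homogeneous equation with the Neumann condition on $\partial M$. Thus (F3) gives $\|w\|_{H^2(M_r)}\le C\|e^{-\beta s}w\|_1$. By (b), $w=u-v_R$ on $M_r$. This proves (4). ∎

## 6. Regularity at the edge: proof of (d)

This is a local perturbation argument. It suffices to take $3/2<\sigma\le2$. Put $Q=(R-3,R)\times\Omega$ and $\Gamma=(R-3,R)\times\partial\Omega$. Let $W$ be the space of functions in $H^1(Q)$ that vanish at both ends of $Q$.

We use the following standard properties of Sobolev spaces on Lipschitz domains [5, §§1.4–1.5]:

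- differentiation maps $H^{\sigma-1}(Q)$ boundedly to $H^{\sigma-2}(Q)=H^{2-\sigma}(Q)^*$;
- the trace maps $H^{\sigma-1}(Q)$ boundedly to $H^{\sigma-3/2}(\Gamma)$;
- extension by zero, and hence odd extension, is bounded on $H^t(\Gamma)$ for $0\le t<1/2$.

**The model problem.** Put $b(w,\phi)=\int(G_\infty(dw,d\phi)+w\phi)\,dm$. This form is coercive. For a function $p$ and a vector field $X$, let $\mathcal S(p,X)\in W$ be the solution of
$$b(w,\phi)=\int_Q\big(p\phi+d\phi(X)\big)\,dm,\qquad\phi\in W.$$
Its interior datum is $p-\operatorname{div}X$, and its Neumann datum on $\Gamma$ is $\mathbf n(X)$.

Odd reflection at the ends turns this into a Neumann problem on the smooth compact manifold $(\mathbb R/6\mathbb Z)\times\Omega$. Indeed, $b$ is invariant under the reflection, so odd data give an odd solution, whose restriction to $Q$ lies in $W$.

On that manifold, Lax–Milgram and (F3) show that the solution operator is bounded from $(H^1)^*\times H^{-1/2}$ to $H^1$, and from $L^2\times H^{1/2}$ to $H^2$. By interpolation [11, Ch. 1], it is bounded from $(H^{2-\sigma})^*\times H^{\sigma-3/2}$ to $H^\sigma$. For $\sigma<2$, the three properties above now give
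$$\|\mathcal S(p,X)\|_{H^\sigma(Q)}\le C\big(\|p\|_{L^2(Q)}+\|X\|_{H^{\sigma-1}(Q)}\big). \tag{12}$$

Estimate (12) also holds for $\sigma=2$ if $\mathbf n(X)$ is the trace of some $k\in W$, provided $\|k\|_{H^1(Q)}$ is added on the right. This is because the odd extension of $k$ lies in $H^1$, so its trace lies in $H^{1/2}$. All constants are independent of $R$, by translation invariance.

**The perturbation.** Let $\chi(x)$ be a translate of a fixed cutoff, equal to $0$ for $x\le R-3$ and to $1$ for $x\ge R-2$. Put $v=v_R$, $w=\chi v\in W$ and $E=G-G_\infty$. Testing $(P_R)$ with $\chi\phi$, where $\phi\in W$, gives
$$w+Kw=\mathcal S(p,X_0),\qquad Kw:=\mathcal S(0,E\,dw),$$
with
$$p=\chi J(F+\mu_0v)+\chi v-G(dv,d\chi),\qquad X_0=v\,G\,d\chi .$$
The field $X_0$ lies in $H^1$ and vanishes at both ends of $Q$. So (12) and (3) give $\|\mathcal S(p,X_0)\|_{H^2(Q)}\le C\|F\|_{L^2(M_R)}$.

The operator $K$ has norm at most $C\|E\|_{C^1(Q)}$ on $W$, by coercivity. By (12), the same is true on $W\cap H^\sigma(Q)$ for $\sigma<2$.

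Under (6), this bound also holds for $\sigma=2$. Analytic continuation of (6) gives $E(dx,\mathbf n)=0$ on $\Gamma$. Extend $\mathbf n$ to a smooth one-form on $\Omega$. For $w\in W\cap H^2(Q)$, the datum $\mathbf n(E\,dw)$ is then the trace of $k=E(d_yw,\mathbf n)$. This function lies in $W$, because $d_yw$ vanishes at the ends, and $\|k\|_{H^1}\le C\|E\|_{C^1}\|w\|_{H^2}$.

By (2), for large $R$ the norm of $K$ is at most $1/2$ on both $W$ and $W\cap H^\sigma(Q)$. Hence $w=\sum_{m\ge0}(-K)^m\mathcal S(p,X_0)$, and the series converges in $H^\sigma(Q)$. This proves (5) and completes the proof of Theorem 1. ∎

## 7. Failure of $H^2$ regularity: proof of Proposition 2

At a Dirichlet–Neumann corner of angle $\omega$, solutions typically behave like $\rho^{\pi/(2\omega)}$, where $\rho$ is the distance to the corner [5, Ch. 4]. This is not in $H^2$ when $\omega>\pi/2$. We check that the obstruction survives complex scaling.

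**The waveguide.** Let $\Omega=[0,1]$ and $\theta(x)=1/(x+2)$, and put
$$g=d\big(x+y\theta(x)\big)^2+dy^2\quad\text{on }\Pi.$$
This is a flat half-strip with slightly slanted cross-sections. Close it smoothly on the left to obtain $M$. The hypotheses of §2 hold with $h=dy^2$.

Put $Z=z(x)+y\theta(z(x))$, so that $g_\lambda=dZ^2+dy^2$. Let $D_1=Z_x^{-1}\partial_x$ and $D_2=\partial_y-Z_yD_1$ be the vector fields dual to $dZ$ and $dy$. Then $\Delta_\lambda=-D_1^2-D_2^2$, and the Neumann condition is $D_2v=0$.

**A singular solution.** Fix a large $R$. Put $t=R-x$, $\rho=(t^2+y^2)^{1/2}$ and
$$\theta_R=\theta(z(R)),\qquad\omega=\frac\pi2+\arctan\theta_R,\qquad\tau=\frac{\pi}{2\omega}=1-\frac{2}{\pi\gamma R}+O(R^{-2}).$$
Since $\operatorname{Re}(1/\gamma)>0$, we have $1/2<\operatorname{Re}\tau<1$. Near the corner $(R,0)$ of $M_R$, the functions
$$\zeta_\pm=z(R)-Z\pm iy=\gamma t+(-\theta_R\pm i)y+O(ty)$$
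have modulus comparable to $\rho$ and avoid the negative real axis. Using principal powers, put $\Psi=\zeta_+^{-\tau}+\zeta_-^{-\tau}$. Away from the corner itself:

- $\Delta_\lambda\Psi=0$, because $D_1\zeta_\pm=-1$ and $D_2\zeta_\pm=\pm i$.
- $D_2\Psi=0$ on $y=0$, because $\zeta_+=\zeta_-$ there.
- $\Psi=0$ on $x=R$, because there $\zeta_\pm=ye^{\pm i\omega}/\sin\omega$, and $\cos(\tau\omega)=0$.

Choose cutoffs $\chi_1(x)$ and $\chi_2(y)$ of small support, equal to $1$ near $R$ and near $0$ respectively. Put
$$\chi=\big(\chi_1+\gamma^{-1}y\,\theta(z(x))\,\chi_1'\big)\chi_2,\qquad U=\chi\Psi .$$
Then $\chi=1$ near the corner, and $D_2\chi=0$ on $y=0$. So $U$ satisfies both boundary conditions away from the corner.

Both $U$ and the pointwise expression $k=(\Delta_\lambda-\mu_0)U$ lie in $L^2(M_R)$. However, $U\notin H^1(M_R)$, since its trace on $y=0$ equals $2(\gamma t)^{-\tau}\notin L^2$ near the corner. Let $w\in V_R$ be the weak solution with datum $k$. Then $U-w\ne0$.

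**The obstruction.** Suppose that $v\in H^2(M_R)$ solves $(P_R)$ with datum $F$. By Sobolev embedding, $dv\in L^q$ and $|v|\le C\rho^{1-2/q}$ for every $q\in(2,\infty)$.

Let $\eta$ be a cutoff equal to $0$ for $\rho<\varepsilon$ and to $1$ for $\rho>2\varepsilon$, with $|d\eta|\le C/\varepsilon$. Test the equation for $v$ with $\eta U$, and the equation for $U$ with $\eta v$. With all integrals taken over $M_R$, subtraction and Hölder's inequality give
$$\langle F,\eta U\rangle_\lambda-\langle k,\eta v\rangle_\lambda=\int G(d\eta,\;U\,dv-v\,dU)\,dm=O\big(\varepsilon^{1-\operatorname{Re}\tau-2/q}\big).$$
Take $q$ large and let $\varepsilon\to0$. We obtain
$$\langle F,U\rangle_\lambda=\langle k,v\rangle_\lambda=a(w,v)=\langle F,w\rangle_\lambda .$$
So an $H^2$ solution can exist only if $\langle F,U-w\rangle_\lambda=0$. By Lemma 4, this fails for some $F=f_\lambda$ with $f\in\mathcal A$. ∎

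The step of [10] that fails is its Lemma 4 (arXiv numbering). There, Neumann data are extended oddly across $x=R$, and the construction is extended by continuity to all data in $H^{1/2}$. Odd extension is bounded on $H^t$ for $0\le t<1/2$, but not on $H^{1/2}$. As Theorem 1 shows, this does not affect the convergence of the method.
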